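# Extension theory and Kreĭn formulas below the $C^{3/2}$ threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels, Grubb and Wood described all closed realizations of a nonselfadjoint second-order elliptic operator, with Kreĭn resolvent formulas, in terms of the boundary spaces $H^{\pm1/2}$. They require $3/2$ derivatives of the boundary and one derivative of the coefficients. We identify the boundary space under much weaker assumptions: it is a Besov space of order $1/2$ modelled on elliptic measure, or on a complex substitute for it. The identification holds for complex VMO coefficients on all $C^1$ domains. For real VMO coefficients it also holds on all planar Lipschitz domains, and on convex and Lipschitz polyhedral domains in every dimension.

## 1. Introduction

### 1.1. Known results

Let $A_\gamma$ be the Dirichlet realization of an elliptic operator $A$ in $L^2(\Omega)$, and let $\chi$ be the conormal derivative on $\Sigma=\partial\Omega$. Grubb's theory [G] gives a concrete description of all closed realizations of $A$ once one knows the space
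$$\mathcal G=\chi D(A_\gamma)$$
and its analogue for the adjoint. The best previous results known to me are the following.

* Abels, Grubb and Wood [AGW] treat complex $W^{1,q}$ coefficients, $q>n$, and boundaries of class $B^{3/2}_{p,2}$, $p>2(n-1)$. There $\mathcal G=H^{1/2}(\Sigma)$.
* Gesztesy and Mitrea [GM] identify $\mathcal G$ for the Laplacian on quasi-convex domains. Like [AGW], they use the inclusion $D(A_\gamma)\subset H^2$, which fails on general $C^1$ domains [JK]. For the Laplacian on polygons see [Gri, Mu].
* Behrndt and Micheler [BM] and Behrndt, Gesztesy and Mitrea [BGM] treat Laplace and Schrödinger operators on all bounded Lipschitz domains, in [BGM] also on manifolds. In that generality $\mathcal G$ is defined as a range, and normed as a quotient or through the Dirichlet-to-Neumann map. A framework for nonselfadjoint pairs is given in [B].

Our main result is an explicit description of $\mathcal G$ that does not rest on $H^2$ regularity.

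### 1.2. Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded or exterior Lipschitz domain with Lipschitz constant at most $M$, where $M\ge1$. Let $\sigma$ be surface measure on $\Sigma$, and put $\delta=\min(1,\operatorname{dist}(\cdot,\Sigma))$. Consider
$$Au=-\operatorname{div}(a\nabla u+b_1u)+b_2\cdot\nabla u+Vu,\qquad A_0=-\operatorname{div}a\nabla ,$$
with complex coefficients $a,b_1,b_2\in L^\infty$ and $V\in L^q+L^\infty$, $q>n$. We assume
$$|a|\le\Lambda,\qquad \operatorname{Re}\,a e\cdot e\ge\Lambda^{-1}|e|^2\quad(e\in\mathbb R^n),$$
$$\operatorname{Re}\int a\nabla u\cdot\nabla\bar u\ge\Lambda^{-1}\|\nabla u\|^2-C\|u\|^2\quad(u\in H^1_0(\Omega)).$$
Unmarked norms are $L^2$ norms. The last inequality is automatic, after enlarging $\Lambda$, if $a$ is real or uniformly continuous. Adding a constant to $V$, we assume that the form $\mathfrak a$ of $A$ is coercive on $H_0^1$. Primes refer to the formal adjoint $A'$, so that $A_\gamma^*=A'_\gamma$.

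For $u\in H^1(\Omega)$ with $Au\in L^2$, define $\chi u\in H^{-1/2}(\Sigma)$ by
$$(\chi u,\varphi)=(Au,\varphi)-\mathfrak a(u,\varphi),\qquad\varphi\in H^1(\Omega).$$
Give $\mathcal G$ the Hilbert norm $\|\psi\|_{\mathcal G}=\inf\{\|Au\|:u\in D(A_\gamma),\ \chi u=\psi\}$. Put
$$A_{\min}=A_\gamma|_{\ker\chi},\qquad A_{\max}=(A'_{\min})^*.$$
For the coefficients of [AGW] these are the usual operators (§7).

### 1.3. The boundary space

For $\xi\in\Sigma$, a distribution $\psi$ on $\mathbb R^n$ and a function $w$, put
$$|\psi|_{\xi,r}=r^{-n}\sup\{|(\psi,\varphi)|:\varphi\in C_c^\infty(B(\xi,r)),\ |\nabla\varphi|\le1\},$$
$$N_w(\xi,r)=\Big(r^{-n}\int_{\Omega\cap B(\xi,r)}|\nabla w|^2\Big)^{1/2}.$$

Let $h$ be an $H^1$ solution of $A_0h=0$ in a collar $\{x\in\Omega:\delta<t\}$, vanishing on $\Sigma$. Its conormal derivative $\omega$ is given by $(\omega,\varphi)=-\int_\Omega a\nabla h\cdot\nabla\bar\varphi$ for $\varphi$ supported near $\Sigma$. We call $h$ a *ground state* if
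$$0<N_h(\xi,2r)\le C|\omega|_{\xi,r}\qquad\text{for all }\xi\in\Sigma\text{ and all small }r.\tag{1.1}$$
For real $a$, the Green function of $A_0$ is a ground state (§6), and $\omega$ is elliptic measure for the transposed operator. If $\Omega$ is exterior, we use the Green function of its intersection with a large ball.

**Definition.** $H^{1/2}_\omega(\Sigma)$ is the space of distributions $\psi$ supported in $\Sigma$ for which
$$\|\psi\|_{H^{1/2}_\omega}^2=\sup_{\xi\in\Sigma}|\psi|_{\xi,1}^2+\int_0^1\!\!\int_\Sigma\inf_{c\in\mathbb C}|\psi-c\omega|_{\xi,r}^2\,d\sigma(\xi)\,\frac{dr}{r^2}<\infty .$$

### 1.4. Results

We measure the flatness of $\Sigma$ and the oscillation of $a$ by
$$\beta(\xi,r)=\inf_{P}\sup_{x\in\Sigma\cap B(\xi,r)}\frac{\operatorname{dist}(x,P)}r,\qquad 
\mu(\xi,r)=r^{-n}\int_{\Omega\cap B(\xi,r)}|a-a_{\xi,r}|.$$
Here $P$ runs over the hyperplanes through $\xi\in\Sigma$, and $a_{\xi,r}$ is the mean of $a$ over $\Omega\cap B(\xi,r)$.

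**Theorem A.** *There is $\varepsilon_0=\varepsilon_0(n,M,\Lambda)>0$ with the following property. Assume one of these conditions.*

* **(a)** *$\limsup_{r\to0}\sup_\xi(\beta+\mu)(\xi,r)<\varepsilon_0$.*
* **(b)** *$n=2$, $a$ is real, and $\sup_\xi\mu(\xi,r)\to0$ as $r\to0$.*
* **(c)** *$a$ is real, $\sup_\xi\mu(\xi,r)\to0$, and for each $\varepsilon>0$ there are $C_\varepsilon,r_\varepsilon>0$ such that*
$$\sigma\{\zeta\in\Sigma\cap B(\xi,R):\beta(\zeta,r)>\varepsilon\}\le C_\varepsilon\, rR^{n-2}\qquad(\xi\in\Sigma,\ r\le R\le r_\varepsilon).\tag{1.2}$$

*Then there is a ground state for which*
$$\mathcal G=H^{1/2}_\omega(\Sigma)\quad\text{with equivalent norms},$$
*and*
$$D(A_{\max})=\{u\in L^2(\Omega)\cap H^1_{\rm loc}(\Omega):Au\in L^2(\Omega)\}.\tag{1.3}$$
*In case* (a) *one can take the solution of $A_0h=0$ in a thin collar that equals $\delta$ on the boundary of the collar. If $a$ is real, one can take the Green function, and then*
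$$\mathcal G=\Big\{g\omega:\ g\in L^1(\omega),\ \int_0^1\!\!\int_\Sigma\Big(\inf_c\frac1{r^{n-1}}\int_{B(\xi,r)}|g-c|\,d\omega\Big)^2d\sigma(\xi)\frac{dr}{r^2}<\infty\Big\}.\tag{1.4}$$

Case (a) contains all $C^1$ domains with complex VMO coefficients. Case (b) allows every planar Lipschitz domain. Condition (1.2) holds for Lipschitz polyhedra, including reentrant ones, and whenever $\Sigma$ is locally the graph of a $C^1$ function plus a difference of convex functions (§6). The hypotheses are unchanged on passing to $A'$, so also $\mathcal G'=H^{1/2}_{\omega'}$.

The next theorem is the resulting extension theory. A star on a space denotes its antidual.

**Theorem B.** *The following holds in the setting of §1.2. In the cases of Theorem A it holds with $\mathcal G=H^{1/2}_\omega$ and $\mathcal G'=H^{1/2}_{\omega'}$.*

1. *The trace extends from the dense subspace $H^1\cap D(A_{\max})$ to a bounded map $\gamma_0:D(A_{\max})\to\mathcal G'^*$. With $\Gamma=\chi A_\gamma^{-1}A_{\max}$, the map $(\gamma_0,\Gamma)$ is onto $\mathcal G'^*\times\mathcal G$ and has kernel $D(A_{\min})$. For $u\in D(A_{\max})$ and $v\in D(A'_{\max})$,*
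$$(Au,v)-(u,A'v)=(\Gamma u,\gamma_0v)-(\gamma_0u,\Gamma'v).\tag{1.5}$$
2. *For $\lambda\in\rho(A_\gamma)$, the map $\gamma_0:\ker(A_{\max}-\lambda)\to\mathcal G'^*$ has a bounded inverse $K^\lambda$. If $P^\lambda=\chi K^\lambda|_{H^{1/2}}$ is the Dirichlet-to-Neumann map, then $P^0-P^\lambda$ extends to a bounded operator $Q^\lambda:\mathcal G'^*\to\mathcal G$.*
3. *The closed operators $A_{\min}\subset\tilde A\subset A_{\max}$ correspond bijectively to the closed densely defined operators $L:X\to Y^*$, where $X\subset\mathcal G'^*$ and $Y\subset\mathcal G^*$ are closed subspaces. With $i_Y$ the inclusion of $Y$,*
$$D(\tilde A)=\{u\in D(A_{\max}):\gamma_0u\in D(L),\ i_Y^*\Gamma u=L\gamma_0u\}.$$
*The adjoint $\tilde A^*$ corresponds to $L^*$.*
4. *For $\lambda\in\rho(A_\gamma)$, put $L^\lambda=L+i_Y^*Q^\lambda$ on $D(L)$. Then $\ker(\tilde A-\lambda)=K^\lambda\ker L^\lambda$. Moreover, $\lambda\in\rho(\tilde A)$ if and only if $L^\lambda$ is bijective, and in that case*
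$$(\tilde A-\lambda)^{-1}=(A_\gamma-\lambda)^{-1}+K^\lambda(L^\lambda)^{-1}i_Y^*(K'^{\bar\lambda})^*.$$

For compact boundaries, this contains the classification and the Kreĭn formulas of [AGW, §6]. With $\mathcal G$ left unidentified, Theorem B is a short adaptation of [G]. The substance of the paper is Theorem A.

In §7 we show that $H^{1/2}(\Sigma)$ is already the wrong space on some $C^{1,1/2}$ domains, and that the hypothesis on $\mu$ cannot be dropped. For the coefficients of [AGW], we also describe $\mathcal G$ by layer potentials on every Lipschitz domain. We do not extend the pseudodifferential and $H^2$-regularity statements of [AGW]. Whether (1.2) can be omitted for $n\ge3$ is left open.

The definition of $H^{1/2}_\omega$ resembles Tolsa's $\alpha$-numbers [T]. Section 3 is a reconstruction argument in the spirit of [H], and §5 uses the compactness method of [AL].

## 2. Preliminaries and proof of Theorem B

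Functions vanishing on $\Sigma$ are extended by zero. A *local solution* in $B=B(\xi,r)$ is a function $w\in H^1(B)$ that vanishes on $B\setminus\Omega$ and satisfies $A_0w=0$ in $B\cap\Omega$.

We use Hardy's inequality $\|u/\delta\|\lesssim\|u\|_{H^1}$ on $H_0^1(\Omega)$. We also use the Poincaré inequality $\|u\|_{L^2(B)}\lesssim r\|\nabla u\|_{L^2(B)}$ for $u$ vanishing on $B\setminus\Omega$. By a covering argument, it gives $\|u\|\lesssim t\|\nabla u\|$ for $u\in H_0^1(\Omega)$ supported in $\{\delta\le t\}$, $t$ small.

Fix $r_*>0$ so small that $\Omega$ is a rotated Lipschitz epigraph in each $B(\xi,2r_*)$, and
$$\operatorname{Re}\int a\nabla u\cdot\nabla\bar u\ge(2\Lambda)^{-1}\|\nabla u\|^2\quad\text{for }u\in H^1_0(\Omega)\text{ supported in }\{\delta\le r_*\}.\tag{2.1}$$

For real Lipschitz $\eta$ one has
$$|a\nabla(\eta u)\cdot\nabla(\eta\bar u)-a\nabla u\cdot\nabla(\eta^2\bar u)|\lesssim|u\nabla\eta|\,\big(|\nabla(\eta u)|+|u\nabla\eta|\big).\tag{2.2}$$
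Together with coercivity, this gives Caccioppoli's inequality. Letting compactly supported $\eta$ tend to $\delta$, we obtain
$$\|\delta\nabla z\|\lesssim\|z\|\qquad(z\in L^2\cap H^1_{\rm loc},\ Az=0).\tag{2.3}$$

Let $\mathcal N=\{z\in H^1(\Omega):Az=0\}$. By coercivity, the traces of $\mathcal N$ fill $H^{1/2}(\Sigma)$, and so do those of $\mathcal N'$. Also
$$(\chi u,z)=(Au,z)\qquad(u\in D(A_\gamma),\ z\in\mathcal N').\tag{2.4}$$
By the Riesz representation theorem, $\psi\in H^{-1/2}(\Sigma)$ therefore lies in $\mathcal G$ exactly when $z\mapsto(\psi,z)$ is $L^2(\Omega)$-bounded on $\mathcal N'$. The norm of this functional is $\|\psi\|_{\mathcal G}$.

Since $D(A_\gamma)$ is not stable under cutoffs, we enlarge it. Let $\mathcal D$ consist of all $u\in H_0^1(\Omega)$ with
$$A_0u=f-\operatorname{div}F,\qquad f,\ F/\delta\in L^2(\Omega).$$
For such $u$ put
$$(\chi u,\varphi)=\int_\Omega f\bar\varphi+(F-a\nabla u)\cdot\nabla\bar\varphi .\tag{2.5}$$
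This does not depend on the choice of $(f,F)$. Indeed, if $f=\operatorname{div}F$ and $\varphi\in C_c^\infty(\mathbb R^n)$, test the equation with $\varphi\min(1,(\delta/\varepsilon-1)_+)$. The cutoff error is $O(\int_{\delta<2\varepsilon}|F|/\delta)$, which tends to zero.

**Lemma 1.** *$\mathcal G=\chi\mathcal D$, and $\|\chi u\|_{\mathcal G}\lesssim\|u\|_{H^1}+\|f\|+\|F/\delta\|$. In particular, $\mathcal G$ does not depend on the lower-order terms of $A$.*

*Proof.* If $u\in D(A_\gamma)$, take $F=-b_1u$ and $f=Au-b_2\cdot\nabla u-Vu$. The two definitions of $\chi u$ then agree, and Hardy's inequality gives
$$\|u\|_{H^1}+\|f\|+\|F/\delta\|\lesssim\|Au\|.\tag{2.6}$$
If $u\in\mathcal D$ and $z\in\mathcal N'$, then $\mathfrak a(u,z)=0$, so
$$(\chi u,z)=\int(f+b_2\cdot\nabla u+Vu)\bar z+(F+b_1u)\cdot\nabla\bar z .$$
By Hardy's inequality and (2.3) for $A'$, this is at most $C(\|u\|_{H^1}+\|f\|+\|F/\delta\|)\|z\|$ in modulus. ∎

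**Proof of Theorem B.** (1) The minimal operators are closed. By (2.4) for $A'$, we have $\operatorname{ran}A'_{\min}=\mathcal N^\perp$. By (2.3), the $L^2$ closure $\overline{\mathcal N}$ consists of $H^1_{\rm loc}$ solutions of $Az=0$. If $f\perp D(A'_{\min})$, then $A_\gamma^{-1}f\in\overline{\mathcal N}$, and so $f=0$. Thus $A_{\max}$ is well defined and
$$D(A_{\max})=D(A_\gamma)\dotplus\overline{\mathcal N}.$$
In particular, $H^1\cap D(A_{\max})$ is dense in $D(A_{\max})$.

Define
$$(\gamma_0u,\chi'v)=(u,A'v)-(Au,v),\qquad v\in D(A'_\gamma).$$
The right side vanishes when $\chi'v=0$. By Green's formula, $\gamma_0$ extends the usual trace. It vanishes on $D(A_\gamma)$. It maps $\overline{\mathcal N}$ isometrically onto $\mathcal G'^*$, because $\chi'(A_\gamma')^{-1}$ identifies $L^2/\mathcal N^\perp$ with $\mathcal G'$. The map $\Gamma$ vanishes on $\overline{\mathcal N}$ and equals $\chi$ on $D(A_\gamma)$. This gives the range and kernel of $(\gamma_0,\Gamma)$.

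For $u=u_\gamma+z$ and $v=v_\gamma+z'$ decomposed as above, both sides of (1.5) equal $(Au_\gamma,z')-(z,A'v_\gamma)$.

(2) Take $K^\lambda=(I+\lambda(A_\gamma-\lambda)^{-1})K^0$ and $Q^\lambda=-\Gamma K^\lambda$. On $H^1\cap D(A_{\max})$ we have $\Gamma=\chi-P^0\gamma_0$, so $Q^\lambda$ extends $P^0-P^\lambda$.

(3) By (1), closed realizations correspond to closed subspaces $\Theta\subset\mathcal G'^*\times\mathcal G$. Let $X$ be the closure of the first projection of $\Theta$. Let $Y$ be the annihilator of $\Theta_0=\{\psi:(0,\psi)\in\Theta\}$. Then $Y^*=\mathcal G/\Theta_0$, and $\Theta$ is the preimage of the graph of a closed densely defined operator $L:X\to Y^*$. This construction is reversible. The statement about adjoints follows from (1.5).

(4) By (1.5), $(K'^{\bar\lambda})^*=\chi(A_\gamma-\lambda)^{-1}$, and this operator is onto $\mathcal G$. The solutions of $(A_{\max}-\lambda)u=f$ are
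$$u=(A_\gamma-\lambda)^{-1}f+K^\lambda\varphi,\qquad\varphi\in\mathcal G'^*.$$
Such a $u$ lies in $D(\tilde A)$ exactly when $\varphi\in D(L)$ and $L^\lambda\varphi=i_Y^*(K'^{\bar\lambda})^*f$. All assertions follow. ∎

## 3. The inclusion $H^{1/2}_\omega\subset\mathcal G$

This inclusion needs no hypothesis on $\beta$ or $\mu$.

**Proposition 2.** *For every ground state, $H^{1/2}_\omega\subset\mathcal G$ continuously.*

*Proof.* Clearly $|\omega|_{\xi,r}\lesssim N_h(\xi,r)$. With (1.1), this gives
$$|\omega|_{\xi,r}\approx N_h(\xi,r)\approx N_h(\xi,2r)\qquad\text{for small }r.\tag{3.1}$$

Let $\|\psi\|_{H^{1/2}_\omega}=1$. Fix a small $r_0$ and put $r_k=2^{-k}r_0$. For each $k\ge0$, choose a maximal $r_k$-separated set $\{\xi_Q\}_{Q\in\mathcal Q_k}$ in $\Sigma$. For $Q\in\mathcal Q_k$, put $r_Q=r_k$ and $B_Q=B(\xi_Q,3r_k)$. Let $c_Q$ minimize $|\psi-c\omega|_{\xi_Q,20r_k}$, and call the minimum $\alpha_Q$.

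If $|\xi-\xi_Q|<r_k/2$ and $21r_k<r<42r_k$, then $\alpha_Q\lesssim\inf_c|\psi-c\omega|_{\xi,r}$. Integrating over these disjoint regions gives
$$\sum_Q\alpha_Q^2r_Q^{n-2}\lesssim1.\tag{3.2}$$

For $Q\in\mathcal Q_k$, call $Q'\in\mathcal Q_k\cup\mathcal Q_{k-1}$ a neighbour of $Q$ if $B_Q\cap B_{Q'}\neq\emptyset$. For a neighbour, $B(\xi_Q,r_Q)\subset B(\xi_{Q'},20r_{Q'})$, so
$$|c_Q-c_{Q'}|\,|\omega|_{\xi_Q,r_Q}\lesssim\alpha_Q+\alpha_{Q'}.$$
For $k=0$ we also have $|c_Q|\,|\omega|_{\xi_Q,r_0}\lesssim1$. Let $d_Q$ be the maximum of $|c_Q-c_{Q'}|$ over the neighbours of $Q$, with $|c_Q|$ added if $k=0$. By (3.1) and (3.2),
$$\sum_Qd_Q^2\,N_h(\xi_Q,r_Q)^2\,r_Q^{n-2}\lesssim1.\tag{3.3}$$

Let $S_k=\{x\in\mathbb R^n:\operatorname{dist}(x,\Sigma)<r_k\}$. Choose nonnegative $\varphi_Q\in C_c^\infty(B_Q)$ with $\sum_{Q\in\mathcal Q_k}\varphi_Q=1$ on $S_k$. Choose $\eta_k\in C_c^\infty(S_k)$ equal to $1$ on $S_{k+1}$. All these functions can be taken bounded by $1$, with gradients $O(1/r_k)$. Put
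$$v_k=\sum_{Q\in\mathcal Q_k}c_Q\varphi_Q,\qquad v^\ell=\eta_0v_0+\sum_{k=1}^\ell\eta_k(v_k-v_{k-1}).$$
Then $v^\ell=v_\ell$ on $S_{\ell+1}$. For $k\le\ell$ we have $v^\ell=v_{k-1}+\eta_k(v_k-v_{k-1})$ on $S_k\setminus S_{k+1}$, where $v_{-1}=0$.

Consequently, for $Q\in\mathcal Q_k$, the bound $|\nabla v^\ell|\lesssim d_Q/r_Q$ holds on $B_Q\cap(S_k\setminus S_{k+1})$ if $k<\ell$, and on $B_Q\cap S_\ell$ if $k=\ell$. Hardy's inequality for a cutoff of $h$, Poincaré's inequality and (3.1) give
$$\int_{B_Q\cap\Omega}\big(|\nabla h|^2+|h/\delta|^2\big)\lesssim r_Q^nN_h(\xi_Q,r_Q)^2 .$$
By (3.3), uniformly in $\ell$,
$$\int_\Omega\big(|\nabla h|^2+|h/\delta|^2\big)|\nabla v^\ell|^2\lesssim1.\tag{3.4}$$

The function $u_\ell=hv^\ell\in H_0^1(\Omega)$ satisfies $A_0u_\ell=f-\operatorname{div}F$ with
$$f=-a\nabla h\cdot\nabla v^\ell,\qquad F=h\,a\nabla v^\ell.$$
By (3.4), $\|f\|+\|F/\delta\|\lesssim1$, and then $\|u_\ell\|_{H^1}\lesssim1$ by (2.1). Formula (2.5) gives $\chi u_\ell=v_\ell\omega$. By Lemma 1, the sequence $v_\ell\omega$ is bounded in $\mathcal G$.

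For $\varphi\in C_c^\infty(\mathbb R^n)$, the Cauchy–Schwarz inequality and (3.2) give
$$|(\psi-v_\ell\omega,\varphi)|\le\sum_{Q\in\mathcal Q_\ell}|(\psi-c_Q\omega,\varphi_Q\varphi)|\le C_\varphi\sum_{Q\in\mathcal Q_\ell}\alpha_Qr_\ell^{n-1}\le C'_\varphi\, r_\ell^{1/2}.$$
Since $\mathcal G$ is a Hilbert space, it follows that $\psi\in\mathcal G$, that $\|\psi\|_{\mathcal G}\lesssim1$, and that $v_\ell\omega\rightharpoonup\psi$ in $\mathcal G$. ∎

## 4. A criterion for equality

Given a ground state $h$, define the seminorm
$$E_w(\xi,r)=\inf_{c\in\mathbb C}N_{w-ch}(\xi,r).$$
Choose $\kappa=\kappa(n,M)>0$ such that $\sigma(B(\xi,R/2))\ge8\kappa R^{n-1}$ for $\xi\in\Sigma$ and $R\le r_*$. The criterion is the following decay property.

**(D)** *There are $\theta\in(0,\frac12]$ and $R_0>0$ such that, for $\xi\in\Sigma$, $R\le R_0$ and every local solution $w$ in $B(\xi,R)$,*
$$\int_{\Sigma\cap B(\xi,R/2)}E_w(\zeta,\theta R)^2\,d\sigma(\zeta)\le\kappa\theta R^{n-1}N_w(\xi,R)^2.$$

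Applying this to $w-ch$, we may replace $N_w$ by $E_w$ on the right. We may also decrease $R_0$.

**Proposition 3.** *If* (D) *holds, then $\mathcal G\subset H^{1/2}_\omega$ continuously. Moreover, $\nabla u/\delta$ and $u/\delta^2$ belong to $L^2(\Omega)$ for every $u\in D(A_{\min})$.*

*Proof.* Let $u\in D(A_\gamma)$, with $f,F$ as in (2.6). Put
$$T(\xi,r)^2=r^{-n}\int_{\Omega\cap B(\xi,r)}\big(r^{3/2}\delta^{1/2}|f|^2+|F|^2\big).$$
For fixed $x$, the set $\{\xi\in\Sigma:|x-\xi|<r\}$ has measure $O(r^{n-1})$, and it is empty if $r\le\delta(x)$. Fubini's theorem therefore gives
$$\int_0^{R_0}\!\!\int_\Sigma T^2\,d\sigma\frac{dr}{r^2}\lesssim\|f\|^2+\|F/\delta\|^2.\tag{4.1}$$
Since $\int_{\Omega\cap B(\xi,r)}\delta^{-1/2}\lesssim r^{n-1/2}$, we also have $r^{1-n}\int_{\Omega\cap B(\xi,r)}|f|\lesssim T(\xi,r)$. Hence (2.5) gives, for all $c$,
$$|\chi u-c\omega|_{\xi,r}\lesssim N_{u-ch}(\xi,r)+T(\xi,r).\tag{4.2}$$

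Fix $\xi\in\Sigma$ and $R\le R_0$. Let $y\in H_0^1(\Omega\cap B(\xi,R))$ solve $A_0y=f-\operatorname{div}F$. By (2.1) and Hardy's inequality, $N_y(\xi,R)\lesssim T(\xi,R)$. Applying (D) to the local solution $u-y$, we get
$$R^{1-n}\int_{\Sigma\cap B(\xi,R/2)}E_u(\zeta,\theta R)^2d\sigma(\zeta)\le4\kappa\theta E_u(\xi,R)^2+CT(\xi,R)^2.$$
Put $\Phi(r)=\int_\Sigma E_u(\xi,r)^2d\sigma(\xi)$. Integration in $\xi$ gives
$$\Phi(\theta R)\le\tfrac\theta2\Phi(R)+C\int_\Sigma T(\xi,R)^2d\sigma(\xi).$$
Divide by $\theta R^2$ and integrate over $(\varepsilon,R_0)$. By (4.1) and (2.6),
$$\int_{\theta\varepsilon}^{\theta R_0}\Phi\frac{dr}{r^2}\le\frac12\int_\varepsilon^{R_0}\Phi\frac{dr}{r^2}+C\|Au\|^2 .$$
These integrals are finite, and the integral over $(\theta R_0,R_0)$ is $O(\|\nabla u\|^2)$. Absorbing the first term on the right and letting $\varepsilon\to0$, we obtain
$$\int_0^{R_0}\!\!\int_\Sigma(E_u^2+T^2)\,d\sigma\frac{dr}{r^2}\lesssim\|Au\|^2.\tag{4.3}$$
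For $R_0\le r\le1$ we have $|\chi u|_{\xi,r}\lesssim\|\chi u\|_{H^{-1/2}}\lesssim\|Au\|$. Together with (4.2) and (4.3), this proves the inclusion.

If $\chi u=0$, then (4.2) and (3.1) give $|c|N_h\lesssim N_{u-ch}+T$ for all $c$. Hence $N_u\lesssim E_u+T$. By (4.3) and Poincaré's inequality,
$$\int_0^{R_0}\!\!\int_\Sigma r^{-n}\int_{B(\xi,r)}\big(|\nabla u|^2+r^{-2}|u|^2\big)dx\,d\sigma(\xi)\frac{dr}{r^2}<\infty .$$
Fubini's theorem gives the last assertion. ∎

**Corollary 4.** *If $A'$ has a ground state satisfying* (D), *then* (1.3) *holds.*

*Proof.* The inclusion "$\subset$" was shown in §2. For the converse, subtract $A_\gamma^{-1}Au$ from $u$. It then suffices to show that $(z,A'v)=0$ whenever $z\in L^2\cap H^1_{\rm loc}$, $Az=0$ and $v\in D(A'_{\min})$.

Choose compactly supported Lipschitz cutoffs $\eta_j$ in $\Omega$ such that $\eta_j\to1$ and $\delta\nabla\eta_j\to0$ boundedly almost everywhere. Since $\mathfrak a(z,\eta_jv)=0$,
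$$|(\eta_jz,A'v)|=|\mathfrak a(\eta_jz,v)-\mathfrak a(z,\eta_jv)|\lesssim\int\delta|\nabla\eta_j|\,(|z|+\delta|\nabla z|)\Big(\frac{|\nabla v|}\delta+\frac{|v|}{\delta^2}\Big).$$
This tends to zero by (2.3), Proposition 3 and dominated convergence. ∎

To prove Theorem A, it remains to construct ground states satisfying (D), and to prove (1.4).

## 5. Complex coefficients: case (a)

We use blow-ups: a boundary point is moved to $0$, and the coordinates are rotated and dilated. The domain and the coefficients may vary along a sequence, with $n,M,\Lambda$ fixed.

Suppose that the rescaled ball $B_S=B(0,S)$ corresponds to radii at most $r_*$ at which $\mu\to0$. After passing to a subsequence, the rescaled domains $\Omega_j$ agree in $B_S$ with epigraphs of $M$-Lipschitz functions that converge locally uniformly. Call the limit epigraph $\Omega_\infty$. The coefficients $a_j$ converge to a constant strongly elliptic matrix $a_\infty$. Setting $a_j=a_\infty$ outside $\Omega_j$, we may assume bounded convergence almost everywhere in $B_S$. If also $\beta\to0$ at these radii, then $\Omega_\infty\cap B_S$ is a half-ball.

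**Lemma 5.** *In this situation, every sequence of local solutions $w_j$ bounded in $H^1(B_S)$ has a subsequence converging strongly in $H^1_{\rm loc}(B_S)$ to a local solution for $(\Omega_\infty,a_\infty)$.*

*Proof.* Pass to a subsequence converging weakly in $H^1$ and strongly in $L^2$. Its limit $w$ is a local solution. For real $\eta\in C_c^\infty(B_S)$, put $y_j=\eta w_j$ and $y=\eta w$. Testing the equation with $\eta^2w_j$ gives
$$\int a_j\nabla y_j\cdot\nabla\bar y_j=\int w_j\,a_j\nabla\eta\cdot\nabla\bar y_j-\bar y_j\,a_j\nabla w_j\cdot\nabla\eta.$$
The right side converges. By the same identity for $w$, its limit is $\int a_\infty\nabla y\cdot\nabla\bar y$.

If $\varphi\in C_c^\infty(\Omega_\infty\cap B_S)$, then $y_j-\varphi\in H_0^1(\Omega_j)$ for large $j$. So (2.1) gives
$$\limsup_j\|\nabla(y_j-\varphi)\|^2\le2\Lambda\operatorname{Re}\int a_\infty\nabla(y-\varphi)\cdot\nabla\overline{(y-\varphi)}.$$
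Let $\varphi\to y$ in $H^1$. ∎

We recall the boundary estimate for constant strongly elliptic coefficients. If $w$ is a local solution in the half-ball $B_1\cap\{x\cdot e>0\}$, $|e|=1$, and $N_w(0,1)\le1$, then $p_w=\partial_ew(0)$ satisfies
$$|p_w|\le C_0,\qquad|\nabla w(x)-p_we|\le C_0|x|\quad(|x|<\tfrac12,\ x\cdot e>0),\tag{5.1}$$
with $C_0=C_0(n,\Lambda)$.

**Lemma 6.** *There are $C_1$ and $\tau_0\in(0,\frac14)$, depending only on $n$ and $\Lambda$, with the following property. For each $\tau\le\tau_0$ there is $\varepsilon=\varepsilon(\tau,n,M,\Lambda)>0$ such that, if $R\le r_*$, $(\beta+\mu)(\xi,R)\le\varepsilon$, and $h$ is a local solution in $B(\xi,R)$ with*
$$0<N_h(\xi,R)\le2N_h(\xi,\tau R),\tag{5.2}$$
*then:*

1. *$N_h(\xi,\tau R)\le2N_h(\xi,\tau^2R)$;*
2. *$N_h(\xi,R)\le C_1|\omega|_{\xi,\tau R}$, where $\omega$ is the conormal derivative of $h$;*
3. *$E_w(\xi,\tau R)\le C_1\tau N_w(\xi,R)$ for every local solution $w$ in $B(\xi,R)$.*

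*Proof.* Suppose that for some fixed $\tau$ there are counterexamples with $\varepsilon\to0$. Rescale to $R=1$, and normalize so that $N_{h_j}(0,1)=N_{w_j}(0,1)=1$. By Lemma 5 we get limits $h,w$ on a half-ball satisfying (5.1), with $N_h(0,\tau)\ge\frac12$.

Put $c_n=(|B_1|/2)^{1/2}$. By (5.1), $N_h(0,r)=c_n|p_h|+O(r)$. If $\tau_0$ is small, it follows that $c_n|p_h|\ge\frac14$ and $N_h(0,\tau)\le\frac32N_h(0,\tau^2)$.

The conormal derivative of $h$ has density $(a_\infty e\cdot e)\,\partial_eh$, and $|a_\infty e\cdot e|\ge\Lambda^{-1}$. Testing it with a nonnegative bump function gives $|\omega|_{0,\tau}\ge c(n,\Lambda)>0$.

Finally, $w-(p_w/p_h)h$ has gradient $O(|x|)$, so $E_w(0,\tau)\le C(n,\Lambda)\tau$.

For a suitable $C_1$, all three conclusions thus hold strictly in the limit. By strong convergence they hold for large $j$, a contradiction. ∎

**Lemma 7.** *Given $\tau\le\tau_0$, there is $\varepsilon=\varepsilon(\tau,n,M,\Lambda)>0$ with the following property. Suppose that $t/\varepsilon\le r_*$ and $(\beta+\mu)(\xi,r)\le\varepsilon$ for all $\xi\in\Sigma$ and $r\le t/\varepsilon$. Let $U=\{x\in\Omega:\delta<t\}$, and let $h$ solve*
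$$A_0h=0\ \text{ in }U,\qquad h-\delta\in H_0^1(U).$$
*Then* (5.2) *holds for all $\xi\in\Sigma$ and $\tau t/4\le R\le t/4$.*

*Proof.* The solution exists by (2.1). Put $y=h-\delta$ and $\eta=e^{-s|x-\xi|/t}$. The Poincaré inequality in the collar gives $\|y\nabla\eta\|\lesssim s\|\nabla(\eta y)\|$. Test the equation $A_0y=-A_0\delta$ with $\eta^2y$, and use (2.1) and (2.2). For a small $s=s(n,M,\Lambda)>0$ this gives
$$t^{-1}\|\eta y\|+\|\nabla(\eta y)\|\lesssim\|\eta\nabla\delta\|_{L^2(U)}\lesssim t^{n/2}.\tag{5.3}$$

Suppose there are counterexamples with $\varepsilon\to0$, and rescale them to $t=1$, $\xi=0$. Along a subsequence, the domains converge on every ball to a half-space $\{x\cdot e>0\}$, and the coefficients converge to a constant matrix. The collars converge to the slab $\{0<x\cdot e<1\}$, on which $\delta_j\to x\cdot e$.

By (5.3), a subsequence of $y_j$ converges weakly in $H^1_{\rm loc}(\mathbb R^n)$ to a function $y$ such that $\eta y$ lies in $H_0^1$ of the slab. Since $x\cdot e$ solves the limit equation, so does $y$. The weighted estimate above, now with zero right side, gives $y=0$.

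By Lemma 5, $h_j\to(x\cdot e)_+$ strongly in $H^1(B_{1/2})$. Therefore $N_{h_j}(0,r)\to c_n$ uniformly for $\tau^2/4\le r\le1/4$. So (5.2) holds for large $j$, a contradiction. ∎

**Proof of Theorem A in case (a).** Fix a small $\tau\le\tau_0$, and take $\varepsilon_0$ smaller than the numbers $\varepsilon$ of Lemmas 6 and 7. For small $t$, Lemma 7 applies. By Lemma 6(1) and induction, its function $h$ satisfies (5.2) for all $R\le t/4$. Lemma 6(2) then gives (1.1), so $h$ is a ground state.

Apply Lemma 6(3) in the balls $B(\zeta,R/2)$ with $\zeta\in\Sigma\cap B(\xi,R/2)$. This gives
$$\int_{\Sigma\cap B(\xi,R/2)}E_w(\zeta,\tau R/2)^2d\sigma(\zeta)\le C(n,M,\Lambda)\,\tau^2R^{n-1}N_w(\xi,R)^2.$$
If $\tau$ was chosen with $C\tau\le\kappa/2$, this is (D) with $\theta=\tau/2$. The same argument applies to $A'$. Propositions 2 and 3 and Corollary 4 now give $\mathcal G=H^{1/2}_\omega$ and (1.3). ∎

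## 6. Real coefficients

Let $a$ be real, and let $h$ be the Green function with a fixed pole. Let $X_{\xi,r}\in\Omega\cap B(\xi,r)$ be a point with $\delta(X_{\xi,r})\approx r$. We use the following standard estimates for small $r$ ([CFMS]; see [KKPT] for nonsymmetric $a$):
$$\sup_{B(\xi,4r)}h\lesssim h(X_{\xi,r}),\qquad\omega(B(\xi,r))\approx r^{n-2}h(X_{\xi,r}).$$
The first holds for all positive solutions vanishing on $\Sigma$. With the inequalities of Harnack, Caccioppoli and Poincaré, it gives
$$N_h(\xi,2r)\approx N_h(\xi,r)\approx h(X_{\xi,r})/r,\tag{6.1}$$
with constants depending on $n,M,\Lambda$. Since $|\omega|_{\xi,r}\gtrsim r^{1-n}\omega(B(\xi,r/2))$, the function $h$ is a ground state.

Consider a blow-up in which $\mu\to0$ on every rescaled ball, normalized by $N_{h_j}(0,1)=1$. By (6.1) and Lemma 5, a subsequence of $h_j$ converges in $H^1_{\rm loc}(\mathbb R^n)$ to a positive solution in $\Omega_\infty$. The next lemma treats these limits.

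**Lemma 8.** *Let $\Omega$ be an $M$-Lipschitz epigraph with $0\in\Sigma$, and let $a$ be real and constant. Let $h$ be a positive solution in $\Omega$ vanishing on $\Sigma$, with $N_h(0,1)=1$. Let $w$ be a local solution in $B_1$ with $N_w(0,1)\le1$. There are $C,s>0$, depending only on $n,M,\Lambda$, such that for $r\le\frac14$:*

1. *$E_w(0,r)\le Cr$ if $\Omega\cap B_1$ is a half-ball;*
2. *$E_w(0,r)\le Cr^s$ in all cases;*
3. *$\int_{\Sigma\cap B_{2/3}}E_w(\zeta,r)^2d\sigma(\zeta)\le Cr^{1+s}$ if $n=2$.*

*Proof.* (1) By (6.1) and Hopf's lemma, $p_h\gtrsim1$. Apply (5.1) to $w-(p_w/p_h)h$.

For (2) and (3) we may take $w$ real and $r$ small. A linear change of variables reduces the equation to Laplace's equation. It maps $\Omega$ to a rotated Lipschitz epigraph and changes radii by bounded factors.

(2) By the boundary Harnack principle, $|w|\le Ch$ in a fixed ball $B_\rho$. By the intermediate value theorem there is $c\in[-C,C]$ such that $y=w-ch$ satisfies
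$$\int_{B_r}|\nabla y^+|^2=\int_{B_r}|\nabla y^-|^2.\tag{6.2}$$
The functions $y^\pm$ are continuous, bounded and subharmonic in $B_\rho$. They vanish at $0$, and $y^+y^-=0$. Put
$$J(t)=t^{-4}\prod_\pm\int_{B_t}|\nabla y^\pm|^2|x|^{2-n}dx .$$
The Alt–Caffarelli–Friedman estimates ([ACF]; [CS, Ch. 12]) give $J(\rho/2)\le C$ and, for almost every $t$ with $J(t)>0$,
$$tJ'(t)/J(t)\ge2(\gamma_++\gamma_--2).$$
Here $\gamma_\pm\ge0$, and $\gamma_\pm(\gamma_\pm+n-2)$ is the first Dirichlet eigenvalue of $\{x\in S^{n-1}:y^\pm(tx)>0\}$. If this set occupies the fraction $m_\pm$ of the sphere, the Friedland–Hayman inequality [FH] gives $\gamma_\pm\ge2(1-m_\pm)$.

Both sets miss an exterior cone. So $m_++m_-\le1-s$ for a fixed $s>0$, and $tJ'/J\ge4s$. Hence $J(r)\le Cr^{4s}$. By (6.2), $N_y(0,r)^4\le4J(r)$, which proves (2).

(3) By a covering argument, it suffices to treat a boundary piece of fixed small size around $0$. Write $\Omega=\{x_2>\phi(x_1)\}$. For a fixed small $\rho$, put
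$$\Pi=\{|x_1|<\rho,\ \phi(x_1)<x_2<2M\rho\},\qquad X_0=(0,\tfrac32M\rho).$$
Let $\omega_0=k_0\,d\sigma$ be harmonic measure of $\Pi$ at $X_0$. By Dahlberg's theorem [D], $\|k_0\|_{L^2(\partial\Pi)}\le C$. Let $\Psi$ map $\Pi$ conformally onto the unit disc, with $\Psi(X_0)=0$.

Let $\zeta\in\Sigma$ with $|\zeta_1|\le\rho/2$. The two bottom arcs $\{\rho/2<\pm x_1<\rho\}$ have harmonic measure bounded below. Thus the bounded harmonic functions $w\circ\Psi^{-1}$ and $h\circ\Psi^{-1}$ vanish on an arc of fixed length centred at $\Psi(\zeta)$. The second is positive and has size $\approx1$ at the origin. Reflection and Hopf's lemma give a constant $c_\zeta$ such that
$$|w(x)-c_\zeta h(x)|\le C|\Psi(x)-\Psi(\zeta)|^2\qquad(x\in\Pi).$$

Let $I$ be the bottom arc $\{|x_1-\zeta_1|<4r\}$. By the exterior cone condition, its harmonic measure at any $x\in\Pi\cap B(\zeta,2r)$ is bounded below. In the disc, an arc of length $l$ at distance $d$ from a point has harmonic measure $O(l/d)$ at that point. Hence $|\Psi(x)-\Psi(\zeta)|\lesssim\omega_0(I)$ for these $x$. Caccioppoli's inequality now gives
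$$E_w(\zeta,r)\lesssim r^{-1}\omega_0(I)^2\lesssim\int_Ik_0^2\,d\sigma .$$
Integrating in $\zeta$, we get $\int E_w(\zeta,r)\,d\sigma(\zeta)\lesssim r$. Also $E_w(\zeta,r)\lesssim r^s$, by (2) applied at $\zeta$. These two bounds prove (3). ∎

**Proof of (D) in case (b).** With $C,s$ from Lemma 8, choose $\theta\le\frac14$ such that $C\sqrt{1+M^2}\,\theta^{s}<\kappa$. Suppose that (D) fails at radii $R_j\to0$. Blow up, normalizing $N_{w_j}(0,1)=1$, and parametrize the boundaries as graphs $\zeta_j(x_1)$.

The functions $E_{w_j}(\zeta_j(x_1),\theta)$ are uniformly bounded. By Lemma 5, their upper limit is at most $E_w(\zeta(x_1),\theta)$. Fatou's lemma and Lemma 8(3) show that the rescaled left side of (D) has upper limit less than $\kappa\theta$. This is a contradiction.

**Proof of (D) in case (c).** Choose $\tau\le\frac14$ with $2C\tau^s\le\tau^{s/2}$ and $2C\tau\le\tau^{3/4}$. By blow-up and Lemma 8(1),(2), there is $\varepsilon>0$ such that, for small $R$ and all local solutions $w$ in $B(\zeta,R)$,
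$$E_w(\zeta,\tau R)\le\begin{cases}\tau^{s/2}E_w(\zeta,R)&\text{always},\\ \tau^{3/4}E_w(\zeta,R)&\text{if }\beta(\zeta,R)\le\varepsilon.\end{cases}$$
As before, $N_w$ has been replaced by $E_w$ on the right by subtracting multiples of $h$.

Let $w$ be a local solution in $B(\xi,R)$. Put $t_k=\tau^kR/2$ and fix an integer $\ell$. For $\zeta\in\Sigma\cap B(\xi,R/2)$, let $k(\zeta)$ be the largest $k\le\ell$ with $\beta(\zeta,t_k)>\varepsilon$, or $0$ if there is none. Iteration gives
$$E_w(\zeta,t_\ell)^2\lesssim\tau^{sk(\zeta)+\frac32(\ell-k(\zeta))}N_w(\xi,R)^2 .$$
By (1.2), $\sigma\{k(\zeta)=k\}\lesssim\tau^kR^{n-1}$. The constants do not depend on $\ell$. Therefore
$$\int_{\Sigma\cap B(\xi,R/2)}E_w(\zeta,t_\ell)^2d\sigma\lesssim\tau^\ell R^{n-1}N_w(\xi,R)^2\sum_{k=0}^\ell\tau^{sk+(\ell-k)/2}.$$
The sum tends to $0$ as $\ell\to\infty$. So (D) holds with $\theta=\tau^\ell/2$ for large $\ell$.

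**The Green function in case (a).** Let $a$ be real and fix $\tau$. Since the constants in (6.1) are uniform, we may blow up along varying domains. Lemma 8(1) then gives $E_w(\zeta,\tau R)\le2C\tau N_w(\zeta,R)$ for small $R$, provided $\varepsilon_0$ is small in terms of $\tau,n,M,\Lambda$. For small $\tau$ this implies (D), as at the end of §5.

In each case, Propositions 2 and 3 and Corollary 4 give $\mathcal G=H^{1/2}_\omega$ and (1.3).

**Proof of (1.4).** For a measure $\psi$ we have $|\psi|_{\xi,r}\le r^{1-n}|\psi|(B(\xi,r))$. This gives the inclusion "$\supset$".

For the converse, Lemma 1 allows us to take $A=A_0+1$. Then $\psi\in\mathcal G$ has the form $\chi u$ with $A_0u=f\in L^2$. Put $y=u-ch$ and $B=B(\xi,2r)$. Treating real and imaginary parts separately, we may assume that $y$ and $f$ are real.

Test the equation with $\varphi\min(y^\pm/\varepsilon,1)$, where $0\le\varphi\in C_c^\infty(B)$, and let $\varepsilon\to0$. This shows that
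$$\nu_\pm(\varphi)=\int_\Omega|f|\varphi-a\nabla y^\pm\cdot\nabla\varphi$$
are positive measures on $B$. Their masses on $B(\xi,r)$ are bounded by testing with a cutoff. Since $\psi-c\omega=f1_\Omega+\nu_+-\nu_-$ in $B$, we obtain
$$r^{1-n}|\psi-c\omega|(B(\xi,r))\lesssim N_{u-ch}(\xi,2r)+T(\xi,2r).\tag{6.3}$$

Taking $c=0$ shows that $\mathcal G$ embeds continuously in the finite measures. By the proof of Proposition 2, the smooth multiples of $\omega$ form a weakly dense, hence dense, subspace of $\mathcal G$. So $\psi=g\omega$ with $g\in L^1(\omega)$. The integral in (1.4) is finite by (6.3) and (4.3). This completes the proof of Theorem A. ∎

**Domains satisfying (1.2).** For a Lipschitz polyhedron, $\beta(\zeta,r)=0$ outside the $r$-neighbourhood of the $(n-2)$-skeleton. This gives (1.2).

If $\phi$ is convex and Lipschitz on $\mathbb R^{n-1}$, then $\Delta\phi$ is a positive measure with mass $O(R^{n-2})$ on balls of radius $R$. Convex harmonic functions are affine. By compactness, there is therefore $c_\varepsilon>0$ such that $\phi$ is within $\varepsilon r$ of an affine function on $B(x',r)$ whenever $\Delta\phi(B(x',2r))\le c_\varepsilon r^{n-2}$. By Fubini's theorem, the remaining points $x'$ in a ball of radius $R$ have measure at most $C_\varepsilon rR^{n-2}$. This property is preserved under sums and differences, and $C^1$ functions have it at small scales.

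## 7. Complements

### 7.1. Sobolev coefficients on arbitrary Lipschitz domains

Suppose that $A$ has coefficients as in [AGW], and let $\Omega$ be any domain as in §1.2. Extend $a$ to $\mathbb R^n$ as in [AGW, §4.1]. For a large constant $C$, the operator $A_e=-\operatorname{div}a\nabla+C$ is an isomorphism $H^1\to H^{-1}$ and $H^2\to L^2$ on $\mathbb R^n$. For $\psi\in H^{-1/2}(\Sigma)$, let $S\psi=A_e^{-1}\psi$ be the single layer potential. Put $\Omega^e=\mathbb R^n\setminus\overline\Omega$.

**Proposition 9.** *In this situation $D(A_{\min})=D(A'_{\min})=H_0^2(\Omega)$, and*
$$\mathcal G=\{\psi\in H^{-1/2}(\Sigma):S\psi|_{\Omega^e}\in H^2(\Omega^e)\},\qquad\|\psi\|_{\mathcal G}\approx\|S\psi\|_{H^2(\Omega^e)}.$$

*Proof.* The lower-order terms of $A$ and $A'$ map $H_0^1$ into $L^2$ and do not affect $\chi$ there. So we may take $A=A_e$ in $\Omega$. For $u\in D(A_\gamma)$, extended by zero,
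$$A_eu=1_\Omega Au-\chi u.$$
Thus $S\chi u=A_e^{-1}(1_\Omega Au)$ in $\Omega^e$, which gives one inclusion. The identity also shows that $\chi u=0$ exactly when the extension lies in $H^2(\mathbb R^n)$, that is, when $u\in H^2_0(\Omega)$.

Conversely, let $W\in H^2(\mathbb R^n)$ be the Stein extension of $S\psi|_{\Omega^e}$. Then $u=W-S\psi$ lies in $H_0^1(\Omega)$. Moreover $A_eu=A_eW-\psi$, where $A_eW\in L^2$ vanishes on $\Omega^e$. Hence $u\in D(A_\gamma)$, $\chi u=\psi$ and $\|Au\|\lesssim\|S\psi\|_{H^2(\Omega^e)}$. ∎

This argument is a version of the classical duality between interior and exterior solutions.

### 7.2. Three examples

**The space $H^{1/2}(\Sigma)$ fails at regularity $C^{1,1/2}$.** Let $A=-\Delta$, and let $\Omega$ be the image of the unit disc under a holomorphic map $\Psi$ with
$$\Psi'(z)=\exp\Big(\varepsilon\sum_{j\ge1}2^{-j/2}z^{2^j}\Big).$$
For small $\varepsilon>0$, the derivative is $\frac12$-Hölder and has positive real part on the closed disc. So $\Omega$ is a $C^{1,1/2}$ domain.

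The Poisson kernel $k$ with pole $\Psi(0)$ satisfies $k\circ\Psi=1/(2\pi|\Psi'|)$. It is bounded above and below, and the Fourier series shows that $\log|\Psi'|\notin H^{1/2}$. Hence $k\in\mathcal G\setminus H^{1/2}(\Sigma)$. By (2.4), the estimate $\|z\|_{L^2(\Omega)}\lesssim\|\gamma_0z\|_{H^{-1/2}}$ for harmonic $z\in H^1$ fails on this domain. This is the estimate in Uhlmann's question, discussed in [BGM]. Theorems A and B give the explicit two-sided replacement
$$\|z\|_{L^2(\Omega)}\approx\|\gamma_0z\|_{(H^{1/2}_\omega)^*}.$$

**The boundary space may contain no nonzero function.** There are smooth domains and real coefficients, continuous up to the boundary, whose elliptic measure is singular with respect to $\sigma$ [CFK, MM]. By (1.4), $\mathcal G\cap L^1(\sigma)=\{0\}$ for these operators. So the embedding $\mathcal G\subset L^2(\Sigma)$, used in [AGW, GM, BM, BGM], is not available in the generality of Theorem A.

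**The hypothesis on $\mu$ cannot be dropped.** On the upper half-disc, with polar coordinates $(r,\vartheta)$, take
$$a=e_r\otimes e_r+\tfrac14\,e_\vartheta\otimes e_\vartheta.$$
Then $r\sin2\vartheta$ is a local solution at $0$, and its product with a cutoff lies in $\mathcal D$. By Lemma 1, some $\psi\in\mathcal G$ equals $\frac12\operatorname{sgn}x_1$ near $0$.

Elliptic measure $\omega$ with pole on the vertical axis is even in $x_1$. Testing with odd functions gives $\inf_c|\psi-c\omega|_{\xi,r}\gtrsim1$ for $|\xi|<r/2$ and small $r$. The integral defining $\|\psi\|_{H^{1/2}_\omega}$ therefore diverges, and the inclusion in Proposition 2 is strict.
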